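\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{prob}{Problem}
\newtheorem*{notation*}{Notations}

\def\CC{\mathbb{C}} \def\PP{\mathbb{P}} \def\ZZ{\mathbb{Z}} \def\II{\mathbb{I}}
\def\Ocal{\mathcal{O}} \def\Ecal{\mathcal{E}} \def\Scal{\mathcal{S}}
\def\Ucal{\mathcal{U}} \def\Lcal{\mathcal{L}}
\def\gfr{\mathfrak{g}} \def\kfr{\mathfrak{k}} \def\lfr{\mathfrak{l}}
\def\Mscr{\mathscr{M}} \def\Mfr{\mathscr{M}^{\mathrm{fr}}}
\def\Leg{\operatorname{Leg}} \def\Stab{\operatorname{Stab}}
\def\ad{\operatorname{ad}} \def\Ad{\operatorname{Ad}}
\def\rank{\operatorname{rank}} \def\End{\operatorname{End}}
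\def\rad{\operatorname{rad}} \def\ord{\operatorname{ord}}
\def\wt{\operatorname{wt}} \def\tr{\operatorname{tr}}
\def\sff{\mathrm{II}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{Legendrian families of lines on nilpotent orbit closures\\ of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\overline{Z}\subset\PP(\gfr)$ be a nilpotent orbit closure, and $F(\overline{Z},\,z)$ the variety of lines on $\overline{Z}$ through a general point. Kwon counted the Legendrian components of $F(\overline{Z},\,z)$ for square-zero orbits. We determine them, together with the isotropy action, for every nilpotent orbit of every simple Lie algebra of classical type. They are indexed by lattice points of explicit polytopes, decorated with signs. The main step is to show that, in each relevant family of semistable and topologically trivial nilpotent Higgs bundles on $\PP^{1}$, the general member has trivial underlying bundle. We show that this statement is false in type $G_{2}$. We also treat the stratified Mukai flop of type $E_{6,\,II}$.
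\end{abstract}

\emph{Keywords}: nilpotent orbit, line, Legendrian variety, Higgs bundle.

\emph{2020 Mathematics Subject Classification}: 17B08, 14H60, 53D10.

\tableofcontents

\section{Introduction}

\begin{notation*}
The ground field is $\CC$. For a vector bundle $R$ on $\PP^{1}$, we write $R^{\ge i}$ for the sum of its summands of degree at least $i$. For a partition $\mathbf{d}=[d_{1},\,d_{2},\,\dots]$, we write $n_{j}$ for the multiplicity of the part $j$, and $m_{j}$ for the number of parts that are at least $j$.
\end{notation*}

Let $G$ be a connected group with simple Lie algebra $\gfr\neq\mathfrak{sl}_{2}$. Let $O\subset\gfr$ be a nonzero nilpotent orbit, of dimension $2n+2$. Fix $e\in O$, and put $Z=\PP(O)$ and $z=[e]$. The lines on $\overline{Z}$ through $z$ form a variety $F(\overline{Z},\,z)\subset\PP(T_{Z,\,z})$. By \cite[Theorem~1.1]{Kw}, this variety is integral in the contact hyperplane, so its components have dimension at most $n-1$. Those of dimension $n-1$ are called \emph{Legendrian}, and they form the set $\Leg(\overline{Z},\,z)$. In this paper we compute this set for all orbits of classical type.

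\subsection{Motivation}

Kwon \cite[Theorem~1.2]{Kw} determined $\Leg(\overline{Z},\,z)$ for the Jordan types $[2^{r},\,1^{N-2r}]$ by solving the matrix equations directly. At the other extreme, the regular orbit leads to the nilpotent bicone, for whose number of components Charbonnel and Moreau \cite{CM} gave a lower bound.

A line on $\overline{Z}$ is a nilpotent $\Ocal(1)$-valued Higgs field on the trivial bundle over $\PP^{1}$. So the problem is related to the components of global nilpotent cones. These were approached through the Jacobson--Morozov theorem by Beilinson and Drinfeld \cite[\S2.10.3]{BD}. For $\mathrm{GL}_{N}$ in genus at least two, Bozec \cite{Bo} described the semistable components by inequalities coming from iterated kernels and images. We borrow both ideas. On $\PP^{1}$, Rayan \cite{Ra} has described the components for $\mathrm{GL}_{N}$ in coprime degree, all of which are generically regular.

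For lines one needs more than semistability: the underlying bundle must be trivial. For a smooth spectral curve, this means avoiding a theta divisor \cite{Be90}. Here the spectral curve is a multiple line, and the theta divisor may contain a whole component.

\subsection{Main results}

\begin{theorem}\label{main:A}
Let $Z\subset\PP(\mathfrak{sl}_{N})$, $N\ge3$, be of Jordan type $\mathbf{d}$. Then $\Leg(\overline{Z},\,z)$ is in bijection with the set of $(y_{1},\dots,y_{d_{1}})\in\ZZ^{d_{1}}$ such that $y_{i}\le y_{i+1}$ whenever $m_{i}=m_{i+1}$, and
\begin{equation}\label{eq:A}
\sum_{i\in I}y_{i}\ \ge\sum_{i,\,j\in I,\ i<j}\min(m_{i},\,m_{j})\qquad\text{for all }I\subset\{1,\dots,d_{1}\},
\end{equation}
with equality for the full set.
\end{theorem}

These are the score vectors of tournaments in which the players $i$ and $j$ meet $\min(m_{i},m_{j})$ times, up to permuting players with the same $m_{i}$.

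For the other classical types we need some vocabulary. Put $\epsilon=1$ for $\mathfrak{so}_{N}$ and $\epsilon=-1$ for $\mathfrak{sp}_{N}$. Consider the set formed by $0$ and the parts of $\mathbf{d}$. A \emph{gap} $(b,a)$ is a pair $b<a$ of consecutive elements of this set. An element $j$ is \emph{orthogonal} if $(-1)^{j-1}=\epsilon$.

\begin{definition}\label{defn:label}
If $\epsilon=-1$ and $m_{j}$ is odd for some odd part $j$, then $\mathbf{d}$ has no labels. Otherwise, a \emph{label} consists of the following data.
\begin{enumerate}
\item For each gap $(b,a)$, numbers $\lambda_{1}\ge\dots\ge\lambda_{\lfloor(a-b)/2\rfloor}\ge0$. They lie in $\ZZ$ if $\epsilon=1$, and in $\frac{m_{a}}{2}+\ZZ$ if $\epsilon=-1$. Their \emph{height} is $m_{a}$.
\end{enumerate}
Join $a$ and $b$ if both are orthogonal and $\lambda_{(a-b)/2}>0$. This divides the orthogonal elements into connected classes. A class $c$ not containing $0$ is a \emph{cluster}, of \emph{rank} $\sum_{j\in c}n_{j}$.
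\begin{enumerate}\setcounter{enumi}{1}
\item For each cluster $c$ of rank two, a number $\mu_{c}\in\frac{1-\epsilon}{4}+\ZZ$. If $c$ consists of two different parts $b<a$, we require $|\mu_{c}|\le\lambda_{(a-b)/2}$. The \emph{height} of $\mu_{c}$ is the least $r$ with $d_{r}\in c$.
\item For each cluster $c$ of rank at least three, an element $\sigma_{c}\in\ZZ/2$.
\end{enumerate}
The label is \emph{admissible} if two conditions hold. First, for every subfamily $I$ of the nonzero $\lambda$'s and $\mu$'s,
\begin{equation}\label{eq:ineq}
\sum_{x\in I}|x|\ \le\ \frac12\sum_{r}u_{r}(d_{r}-u_{r}),\qquad u_{r}=\#\{\text{members of $I$ of height}\ge r\}.
\end{equation}
Second, if $\epsilon=1$, then the sum of all the data satisfies
\begin{equation}\label{eq:parity}
\sum\lambda_{i}+\sum\mu_{c}+\sum\sigma_{c}\equiv\frac12\sum_{r}\lfloor d_{r}^{2}/4\rfloor \pmod 2 .
\end{equation}
\end{definition}

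Let $\II^{e}$ be the centralizer of $e$ in the isometry group $\mathrm{O}_{N}$ or $\mathrm{Sp}_{N}$. Its component group is generated by one reflection $\varrho_{j}$ for each orthogonal part $j$.

\begin{theorem}\label{main:BCD}
Let $\gfr=\mathfrak{so}_{N}$ ($N\ge5$) or $\mathfrak{sp}_{N}$ ($N\ge4$), and let $Z$ be of Jordan type $\mathbf{d}$. Then $\Leg(\overline{Z},\,z)$ is in bijection with the set of admissible labels. If $j$ lies in a cluster $c$, then $\varrho_{j}$ replaces $\mu_{c}$ by $-\mu_{c}$ and, when $\epsilon=-1$, replaces $\sigma_{c}$ by $\sigma_{c}+1$. The reflections change nothing else.
\end{theorem}

\begin{example}
For $\mathbf{d}=[2^{r},\,1^{N-2r}]$, the two theorems give back \cite[Theorem~1.2]{Kw}.

For $[3^{2},\,1^{2}]$ in $\mathfrak{so}_{8}$ there are nine Legendrian components. Two have $\lambda_{1}=1$ or $2$. The other seven have $\lambda_{1}=0$ and $(\mu_{\{3\}},\mu_{\{1\}})=(0,0)$, $(0,\pm2)$ or $(\pm1,\pm1)$.

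The rigid orbit $[3^{3},\,2^{2},\,1^{3}]$ in $\mathfrak{so}_{16}$ has two Legendrian components, each stable under $\Stab_{G}(z)$. So the characterization of Richardson orbits in \cite[Theorem~1.3]{Kw} does not extend to all classical orbits.
\end{example}

In Section~\ref{sec:prelim} we introduce a smooth stack $\Mscr$ of nilpotent Higgs bundles on $\PP^{1}$. Legendrian components come from those components of $\Mscr$ that contain a trivial bundle. Both theorems rest on the following criterion, in which subbundles are taken in the standard representation.

\begin{theorem}\label{main:trivial}
Let $\gfr$ be classical. The general member of a component of $\Mscr$ has trivial underlying bundle if and only if it is topologically trivial and has no invariant subbundle of positive degree. For the regular orbit of $G_{2}$, the `if' part is false.
\end{theorem}

Finally, we settle the one stratified Mukai flop not covered by \cite[Theorem~1.4]{Kw}.

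\begin{theorem}\label{main:E6}
For the orbit $A_{2}+2A_{1}$ of $E_{6}$, we have $|\Leg(\overline{Z},\,z)|=5$.
\end{theorem}

\subsection{Further questions}

We do not determine $\Leg(\overline{Z},\,z)$ for all exceptional orbits, and we do not treat the smaller components of $F(\overline{Z},\,z)$.

\begin{prob}
For which exceptional orbits does the criterion of Theorem~\ref{main:trivial} fail?
\end{prob}

\begin{prob}
Describe the non-Legendrian components of $F(\overline{Z},\,z)$ in types $B$, $C$ and $D$.
\end{prob}

\subsection{Organization}

Section~\ref{sec:prelim} translates the problem into the language of Higgs bundles. Section~\ref{sec:components} lists the components of the stack, and Section~\ref{sec:degrees} computes the degrees of natural subbundles. This suffices for Theorem~\ref{main:A}. Section~\ref{sec:trivial} proves the triviality criterion for $\mathfrak{so}_{N}$ and $\mathfrak{sp}_{N}$, and with it Theorem~\ref{main:BCD}. The exceptional examples are in Section~\ref{sec:exceptional}.

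\section{Preliminaries}\label{sec:prelim}

\subsection{Lines as Higgs bundles}

Choose an $\mathfrak{sl}_{2}$-triple through $e$, with neutral element $h$ and grading $\gfr=\bigoplus\gfr_{i}$. Let $\pi:\widetilde{Y}\to\overline{O}$ be either a Springer resolution or the Jacobson--Morozov resolution $G\times^{G_{\ge0}}\gfr_{\ge2}$. The Kostant--Kirillov form extends to a $2$-form $\omega$ on $\widetilde{Y}$, of weight one for the homotheties. Let $Y\supset O$ be the open set where $\omega$ is nondegenerate. In the Springer case $Y=\widetilde{Y}$. In the other case, by \cite[Lemma~4.3]{Be98}, the point $(g,\,x_{2}+x_{3}+\cdots)$ lies in $Y$ if and only if $\ad x_{2}:\gfr_{-1}\to\gfr_{1}$ is bijective.

A \emph{Higgs bundle} is a $G$-bundle $\Ecal$ on $\PP^{1}$ with a section $\phi$ of $\ad\Ecal(1)$ whose general value lies in $O$. The section $\phi$ lifts uniquely to a section $f$ of the $\widetilde{Y}$-bundle associated to $\Ecal$ and $\Ocal(1)$. Let $\Mscr$ be the stack of pairs $(\Ecal,f)$ for which $f$ takes all its values in $Y$. Fix a point $o\in\PP^{1}$ and a trivialization of $\Ocal(1)_{o}$. A \emph{framing} is a trivialization of $\Ecal_{o}$ in which $\phi(o)=e$. Framed members of $\Mscr$ form a stack $\Mfr$, a $G^{e}$-torsor over a dense open part of $\Mscr$.

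Let $T$ be the pullback by $f$ of the vertical tangent bundle. Deformations of $(\Ecal,f)$ are governed by the complex $\alpha:\ad\Ecal\to T$. As $\alpha$ is generically surjective, this complex and all its twists have $\mathbb{H}^{2}=0$. Hence our stacks are smooth, and so is the evaluation map $\Mscr\times\PP^{1}\to[Y/G\times\CC^{\times}]$. Consequently:
\begin{itemize}
\item[(GP)] the general member of a component avoids any given invariant closed subset of codimension two, and is transversal to any given invariant divisor.
\end{itemize}
These remarks apply equally to any smooth variety with an open orbit in place of $Y$.

\begin{proposition}\label{prop:dictionary}
$\Leg(\overline{Z},\,z)$ is in $G^{e}$-equivariant bijection with the set of components of $\Mfr$ whose general member has trivial $\Ecal$.
\end{proposition}

\begin{proof}
Take $o=\infty$. Legendrian components correspond to $(n+1)$-dimensional components of
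\[
\widehat{F}=\{x\in\gfr: x+te\in\overline{O}\text{ for all }t\},
\]
since $\widehat{F}\setminus\CC e$ is a $\CC\times\CC^{\times}$-bundle over $F(\overline{Z},\,z)$. Framed pairs with $\Ecal$ trivial and $f$ valued in $\widetilde{Y}$ form a smooth scheme with countably many components, which maps bijectively to $\widehat{F}$. Its dimension at $f$ is $\chi(T(-1))=\deg T$. The Pfaffian of $\omega$ is a nonzero map $\det T\to\Ocal(n+1)$. So $\deg T\le n+1$, with equality exactly when $f$ takes its values in $Y$. Since triviality of $\Ecal$ is an open condition, the statement follows.
\end{proof}

At a point $t$ with $\phi(t)\in O$, we identify $T_{t}$ with $[\gfr,\phi(t)]$ by the map $d\pi:T\to\ad\Ecal(1)$.

\begin{lemma}\label{lemma:general}
Let $(\Ecal,f)$ be a general member of a component of $\Mscr$, and let $\phi(t)\in O$.
\begin{enumerate}
\item Every value of $\phi$ lies in $O$ or in an orbit of codimension two in $\overline{O}$.
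\item Let $R$ be the pullback by $f$ of a given $G\times\CC^{\times}$-equivariant vector bundle, defined on $Y$ outside codimension two. Then $\gfr^{\phi(t)}\cdot R^{\ge i}_{t}\subset R^{\ge i-1}_{t}$ for all $i$.
\item The $\omega$-orthogonal of $T^{\ge i}$ is $T^{\ge2-i}$, and $T_{t}^{\ge3}=(\ad\Ecal)^{\ge2}_{t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y$ be a general point of a prime divisor $D\subset Y\setminus O$, and $\Phi$ the fiber of $\pi|_{D}$ through $y$. Then $T_{y}D=\gfr y+T_{y}\Phi$. The two summands are $\omega$-orthogonal, because $\pi$ is the moment map. The form $\omega$ is exact, having weight one, so it vanishes on the projective fibers of $\pi$. Thus $T_{y}\Phi$ lies in the line $(T_{y}D)^{\omega}$, and $\dim\pi(D)\ge\dim O-2$. Now apply (GP).

(2) The splitting type of $R$ is constant near a general member, so its Kodaira--Spencer map vanishes. Regluing by cocycles in $\ker\alpha$ deforms the pair. Hence $H^{1}(\ker\alpha)\to H^{1}(\End R)$ is zero. By Serre duality, $\ker\alpha$ is trace-orthogonal to all sections of $(\End R)(-2)$. This is the assertion.

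(3) The first claim holds because $\omega$ identifies $T^{\vee}$ with $T(-1)$. The bundle $\Ecal$ is also constant near a general member, so $H^{1}(\ad\Ecal)\to H^{1}(T)$ is injective. Dually, $d\pi:H^{0}(T(-3))\to H^{0}(\ad\Ecal(-2))$ is surjective, which gives the second claim.
\end{proof}

\subsection{Nilpotent elements of classical type}

From now until Section~\ref{sec:exceptional}, $G$ is $\mathrm{SL}(V)$, $\mathrm{SO}(V)$ or $\mathrm{Sp}(V)$, and $E$ is the vector bundle associated to $\Ecal$. We use the Springer resolution by kernel flags in the first case, and the Jacobson--Morozov resolution in the other two.

Write $V=\bigoplus V^{(j)}$ with $V^{(j)}=M_{j}\otimes\CC^{j}$ and $\dim M_{j}=n_{j}$. When $V$ has a form, $M_{j}$ inherits one, which is symmetric exactly when $j$ is orthogonal. Put $V_{x}=\{v:hv=-2xv\}$, and call $x$ the \emph{level}. Thus $e$ lowers the level by one. A Jordan block of size $j$, or \emph{row}, has one \emph{box} at each level from $-\frac{j-1}{2}$ to $\frac{j-1}{2}$.

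Let $A\subset\End V$ be the commutant of $e$. Then $A=\prod\End M_{j}\oplus\rad A$, and $\rad A$ consists of the elements that strictly lower the level. When $V$ has a form, $A=A^{+}\oplus A^{-}$ splits into self-adjoint and skew-adjoint elements. Here $A^{-}=\gfr^{e}$ and $eA^{\pm}\subset A^{\mp}$.

We call the $A$-submodules of $V$ \emph{canonical}. By \cite{FHL}, they are the subspaces
\[
U=\bigoplus_{j}V^{(j)}\cap\ker e^{u(j)},\qquad 0\le k(U):=u(a)-u(b)\le a-b\ \text{ for each gap }(b,a),
\]
where $u(0)=0$. In particular they are finite in number. Each defines an invariant subbundle $\Ucal\subset E$.

We use the following part of the classification of minimal degenerations.

\begin{theorem}[Kraft--Procesi \cite{KP81,KP82}]\label{thm:KP}
For each orbit of codimension two in $\overline{O}$ there is a gap $(b,a)$ with the following property. Its partition arises from $\mathbf{d}$ by replacing some rows of lengths $a$ and $b$ with equally many rows of lengths strictly between $b$ and $a$. In types $B$, $C$, $D$, only one row of length $a$ (resp.\ $b$) is replaced if $a$ (resp.\ $b$) is orthogonal.
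\end{theorem}

In particular, the rank of the $j$th power drops only when $b<j<a$.

\section{Components of the stack}\label{sec:components}

The lift $f$ is a filtration of $E$ by subbundles: the kernel filtration in type $A$, and the level filtration otherwise. The Rees construction joins a framed Higgs bundle to its associated graded, inside $\Mfr$. So $\Mfr$ has the same components as the stack of its graded objects. We describe the latter by chains.

\subsection{Chains}

A \emph{chain} is a vector bundle $B$ on $\PP^{1}$ with subsheaves $0\ne B_{1}\subset\dots\subset B_{l}=B$, whose fibers at $o=\infty$ are identified with a fixed chain of vector subspaces. We fix the ranks and the degrees, with $\deg B_{i}\le\deg B_{i+1}$ whenever the two ranks agree.

We also consider chains with a symmetric or skew form $B\otimes B\to\Ocal(\iota)$, where $\iota\in\{0,1\}$. The form is prescribed at $o$, and is nondegenerate there on every $B_{i}$. The discriminant of $B_{i}$ has degree $\delta(B_{i})=\iota\rank B_{i}-2\deg B_{i}$.

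\begin{lemma}\label{lemma:chains}
The stack of chains without a form is nonempty and connected. For chains with a form, assume that $\delta(B)\ge0$, and that $\delta(B_{i})>0$ whenever $\rank B_{i}<\rank B$. Then the stack is nonempty. It is connected, unless the form is symmetric, $\delta(B)=0$ and $\rank B\ge2$. In that case:
\begin{enumerate}
\item If $\rank B=2$, write $B=L\oplus L^{\vee}(\iota)$, where $L$ is isotropic with a prescribed fiber at $o$. The components correspond to the values of $\mu=\deg L-\iota/2$. The only constraint is $2|\mu|\le\delta(B_{i})$ for the $B_{i}$ of rank one.
\item If $\rank B\ge3$, there are two components, distinguished by the topological type of the framed quadratic bundle $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Chains are sections of a prehomogeneous vector space, so the stack is smooth and (GP) applies. Hence, for a general chain, the largest member of each rank is a subbundle of $B$. Given these subbundles, the remaining members vary in iterated Quot schemes of torsion quotients of vector bundles. These are nonempty, smooth and irreducible. So we may assume that the chain is a flag of subbundles. Without a form, such flags are iterated extensions of bundles of fixed ranks and degrees, and the stack is connected.

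Now suppose that there is a form. By inserting sufficiently negative subbundles, any two flags can be refined to complete flags with the same degrees, still satisfying the hypothesis. Here complete means that the steps have rank one in the symmetric case, and rank two in the skew case. So it suffices to treat complete flags.

Let $D_{i}$ be the divisor of the discriminant (resp.\ Pfaffian) of $B_{i}$, with $D_{0}=0$. By (GP), we may assume that the $D_{i}$ are reduced and disjoint. The form on $N_{i}=B_{i}\cap B_{i-1}^{\perp}$ vanishes exactly on $D_{i-1}+D_{i}$. The bundle $B$ is recovered from $\bigoplus N_{i}$ by gluing $N_{i}$ to $N_{i+1}$ at the points of $D_{i}$, for $i<l$.

In the skew case, $N_{i}$ is an arbitrary framed bundle of rank two with given determinant. The gluing at $p$ is an isomorphism $N_{i+1,\,p}\to N_{i,\,p}$ with given determinant. All these choices form a nonempty connected family.

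In the symmetric case, let $P_{i}(t)$ be the monic equation of $D_{i}$. Over $\CC$, the bundle $N_{i}$ has a generator $v_{i}$ of square $P_{i-1}P_{i}$, whose sign is fixed by the framing. The gluing at $p\in D_{i}$ adjoins
\[
\frac{v_{i+1}+y_{p}v_{i}}{t-p},\qquad y_{p}^{2}=-P_{i+1}(p)/P_{i-1}(p).
\]
Order the points of each $D_{i}$. Our stack is then the cover of the configuration space defined by the square roots $y_{p}$. By Kummer theory, its number of components is the number of subsets $\Xi\subset D_{1}\cup\dots\cup D_{l-1}$ for which $\prod_{p\in\Xi}P_{i-1}(p)P_{i+1}(p)$ is a square. This happens exactly when, for all $p\in D_{i}$ and $p'\in D_{i+1}$, either both points or neither lie in $\Xi$.

If $D_{l}\ne0$, only $\Xi=\emptyset$ qualifies. If $D_{l}=0$ and $l\ge3$, there are two such subsets, hence at most two components. Changing the sign of one $y_{p}$ modifies $B$ by the loop $\operatorname{diag}(t-p,1,\dots,1,(t-p)^{-1})$. This loop generates $\pi_{1}(\mathrm{SO}_{l})$, so both topological types occur. Finally, let $D_{l}=0$ and $l=2$. The sign of $y_{p}$ tells which isotropic line equals $B_{1,\,p}$. So the components are given by the numbers $\frac12\delta(B_{1})\pm\mu$ of points of the two kinds.
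\end{proof}

\subsection{Labels}

In type $A$, put $K_{i}=\ker\phi^{i}/\ker\phi^{i-1}$ and $y_{i}=(i-1)m_{i}-\deg K_{i}$. A graded object is a chain $\dots\subset K_{3}(-2)\subset K_{2}(-1)\subset K_{1}$, with degrees $-y_{i}$. Lemma~\ref{lemma:chains} gives the following.

\begin{proposition}\label{prop:compA}
For $\mathfrak{sl}_{N}$, the components of $\Mfr$ correspond to the $y\in\ZZ^{d_{1}}$ with $\sum y_{i}=\sum(i-1)m_{i}$, and with $y_{i}\le y_{i+1}$ whenever $m_{i}=m_{i+1}$. \qed
\end{proposition}

\begin{proposition}\label{prop:compBCD}
For $\mathfrak{so}_{N}$ and $\mathfrak{sp}_{N}$, the components of $\Mfr$ correspond to the labels, and $\II^{e}$ acts on them as in Theorem~\ref{main:BCD}. For $\epsilon=1$, the congruence \eqref{eq:parity} means that $w_{2}(E)=0$.
\end{proposition}

\begin{proof}
A graded object consists of bundles $E_{x}=E_{-x}^{\vee}$ and maps $\phi:E_{x}\to E_{x-1}(1)$. For $j\ge0$, let $\Delta_{j}$ be the determinant of $\phi^{j}:E_{j/2}\to E_{-j/2}(j)$. It has
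\[
\delta_{j}=j\dim V_{j/2}-2\deg E_{j/2}
\]
zeros. Put $C_{j}=E_{j/2}(-\lfloor j/2\rfloor)$. The graded object amounts to two chains
\[
\dots\subset C_{4}\subset C_{2}\subset C_{0},\qquad\dots\subset C_{5}\subset C_{3}\subset C_{1},
\]
with the forms $\ip{\cdot}{\cdot}$ and $\ip{\cdot}{\phi\,\cdot}$. We have $\delta(C_{j})=\delta_{j}$, $\delta_{0}=0$ and $\rank C_{j-1}/C_{j+1}=n_{j}$.

Since $\gfr_{1}\simeq\bigoplus_{j\ge1}\operatorname{Hom}(V_{j/2},V_{(j-1)/2})$, the character $\det\gfr_{1}$ of $G_{0}$ equals $\prod_{j}(\det V_{j/2})^{-n_{j}}$. A semi-invariant on the prehomogeneous space $\gfr_{2}$ is determined by its character, up to a scalar. So the determinant of $\ad x_{2}:\gfr_{-1}\to\gfr_{1}$ is a multiple of $\prod\Delta_{j}^{n_{j}}$. Thus $f$ takes its values in $Y$ if and only if $\delta_{j}=0$ for every part $j$.

Let $(b,a)$ be a gap. The ranks give $\delta_{j}\le\delta_{j+2}$ for $b\le j\le a-2$. So $\delta_{j}=0$ if $b<j<a$ and $j\equiv a$ modulo $2$. For the other $j$ in the gap, put
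\[
\lambda_{i}=\tfrac12\delta_{a+1-2i},\qquad 1\le i\le(a-b)/2 .
\]
The degrees of the $E_{j/2}$ must be integers. This says that $\delta_{j}\equiv m_{j+1}$ modulo $2$ if $\epsilon=-1$ and $j$ is odd, and that $\delta_{j}$ is even otherwise. We obtain exactly the condition on $\mathbf{d}$ and the data (1) of Definition~\ref{defn:label}.

A member $C_{j}$ with $\delta_{j}=0$ is an orthogonal summand of all larger members. Splitting these off, we write each chain as a sum of independent chains to which Lemma~\ref{lemma:chains} applies. The symmetric chain has $\iota=(1-\epsilon)/2$. Its nondegenerate summands correspond to the clusters $c$. They are subbundles $B_{c}\subset E_{\iota/2}$ with fiber $M_{c}=\bigoplus_{j\in c}M_{j}$. The lemma now provides the data (2) and (3), where $\sigma_{c}$ is the topological type of $B_{c}$. For $\iota=0$ we take $\sigma_{c}=w_{2}(B_{c})$.

The element $\varrho_{j}$ changes the framing of $B_{c}$ by a reflection. In rank two it exchanges the isotropic lines. For $\iota=0$ it preserves $w_{2}$. For $\iota=1$, conjugate the clutching function $\operatorname{diag}(t,\dots,t,1,\dots,1)$ by the reflection that exchanges one hyperbolic pair. This changes it by a generator of $\pi_{1}(\mathrm{SO})$, so the two types are exchanged.

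Finally, for $\epsilon=1$ we have $w_{2}(E)\equiv\sum_{c}w_{2}(B_{c})+\sum_{x>0}\deg E_{x}$. The last sum equals $\frac12\sum\lfloor d_{r}^{2}/4\rfloor-\sum\lambda_{i}$.
\end{proof}

\section{Degrees of invariant subbundles}\label{sec:degrees}

In this section, $(E,\phi)$ is a general member of a component of $\Mfr$. By Lemma~\ref{lemma:general}(1) and Theorem~\ref{thm:KP}, the map $\phi^{j}$ has constant rank for every part $j$.

\begin{lemma}\label{lemma:filtration}
Let $U$ be canonical. Then $\Ucal$ has a filtration with one graded piece for each gap $(b,a)$. The map $\phi^{b-u(b)}$ identifies this piece with $(\ker\phi^{b+k(U)}/\ker\phi^{b})(u(b)-b)$.
\end{lemma}

\begin{proof}
Filter $\Ucal$ by the kernels of the $\phi^{u(a)}$. The stated map is an isomorphism at a general point. Its composite with $\phi^{u(b)}$ is $\phi^{b}$, which is injective on every fiber of $E/\ker\phi^{b}$. So it is an isomorphism everywhere.
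\end{proof}

\subsection{\texorpdfstring{$\mathfrak{sl}_{N}$}{slN}}

\begin{proof}[Proof of Theorem~\ref{main:A}]
For $U$ canonical, let $I$ be the union over all gaps of the sets $\{b+1,\dots,b+k(U)\}$. Lemma~\ref{lemma:filtration} gives
\[
\deg\Ucal=\sum_{i,\,j\in I,\ i<j}\min(m_{i},m_{j})-\sum_{i\in I}y_{i}.
\]
As $y$ is nondecreasing in each gap, \eqref{eq:A} holds for all subsets if and only if $\deg\Ucal\le0$ for all $U$. This is certainly so when $E$ is trivial.

Suppose that $E$ is not trivial. At a general point, $E^{\ge1}$ generates a canonical subspace under the commutant of $\phi$. The corresponding subbundle satisfies $\Ucal^{\ge1}=E^{\ge1}\ne0$. The equivariant map from $O$ to a Grassmannian given by $U$ extends to $Y$ outside codimension two. So Lemma~\ref{lemma:general}(2) applies to $\Ucal$, and gives $\Ucal=\Ucal^{\ge0}$. Hence $\deg\Ucal>0$. We conclude by Propositions~\ref{prop:dictionary} and \ref{prop:compA}.
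\end{proof}

This also proves Theorem~\ref{main:trivial} in type $A$.

\subsection{\texorpdfstring{$\mathfrak{so}_{N}$ and $\mathfrak{sp}_{N}$}{soN and spN}}

Let $\II^{e}_{1}\subset\II^{e}$ be the subgroup of elements with determinant one on $M_{c}$ for every cluster $c$. The framing orients each $B_{c}$. So, where $\phi\in O$, the structure group reduces to the group generated by $\II^{e}_{1}$ and $\exp(\CC h)$. Hence every graded $\II^{e}_{1}$-stable subspace $S\subset V$ defines an invariant subbundle $\Scal\subset E$.

\begin{definition}
A subspace is \emph{standard} if it has the form $S=U_{0}\oplus\bigoplus_{c}\ell_{c}$. Here $U_{0}$ is canonical and $c$ runs over some clusters of rank two, called \emph{split}. We require the following.
\begin{itemize}
\item In the two rows of a split cluster $c$, the lowest boxes outside $U_{0}$ have the same level. They span a plane, which a power of $e$ identifies with $M_{c}\subset V_{\iota/2}$.
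\item Adding these boxes to $U_{0}$, for any set of the parts involved, gives a canonical subspace.
\item $\ell_{c}$ is a line in this plane. It is isotropic in $M_{c}$ if $c$ has one element. It is not a coordinate axis if $c$ has two elements.
\end{itemize}
\end{definition}

A standard subspace is graded and $\II^{e}_{1}$-stable, and $\ell_{c}$ defines a line subbundle $\Lcal_{c}\subset B_{c}$. Let $f_{r}$ be the number of boxes of $S$ in the $r$th row, where $\ell_{c}$ is counted in the first row of $c$. The sum of the levels of $S$ is $-\wt S$, with
\[
\wt S=\tfrac12\sum_{r} f_{r}(d_{r}-f_{r}).
\]
A \emph{neighbor} of $S$ is the sum of $U_{0}$ and the planes of some of the split clusters. For a gap $(b,a)$, let $k'$ be the least of the numbers $k(U)$ and $a-b-k(U)$, as $U$ runs over the neighbors.

\begin{proposition}\label{prop:degree}
For $S$ standard, we have
\[
\deg\Scal=\sum_{\mathrm{gaps}}(\lambda_{1}+\dots+\lambda_{k'})+\sum_{c\ \mathrm{split}}(\deg\Lcal_{c}-\iota/2)-\wt S .
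\]
\end{proposition}

\begin{proof}
Near a point $p$, trivialize $E$ and $\Ocal(1)$. Write $\phi=geg^{-1}$, where $g$ is a meromorphic isometry on a branched cover, compatible with the reduction above. Let $\kappa_{p}(S)$ be the order at $p$ of $g\cdot\det S$, minus the orders of the $g\cdot\ell_{c}$ in $B_{c}$. This does not depend on $g$, and
\[
\deg\Scal=\sum_{p}\kappa_{p}(S)+\sum_{c}(\deg\Lcal_{c}-\iota/2)-\wt S .
\]

\emph{Canonical subspaces.} By Lemma~\ref{lemma:filtration}, $\kappa_{p}(U)=\sum_{\mathrm{gaps}}\gamma(k(U))$, where $\gamma(k)=\kappa_{p}(\ker e^{b+k})-\kappa_{p}(\ker e^{b})$. We have $\kappa_{p}(U^{\perp})=\kappa_{p}(U)$ and $k(U^{\perp})=a-b-k(U)$. The numbers $k(U)$ can be chosen independently in each gap. It follows that $\gamma(k)=\gamma(a-b-k)$.

Let $j=a+1-2i$ with $1\le i\le(a-b)/2$, and compare $V_{\le-j/2}$ with $V_{<-j/2}$. Their orders differ by $\frac12\ord_{p}\Delta_{j}$. Their values of $k$ are $i$ and $i-1$ in the gap $(b,a)$, and zero in the lower gaps. In each higher gap, both values are half the length of the gap, rounded up or down. Therefore $\gamma(i)-\gamma(i-1)=\frac12\ord_{p}\Delta_{a+1-2i}$, and
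\begin{equation}\label{eq:local}
\gamma(k)=\sum_{i\le\min(k,\,a-b-k)}\tfrac12\ord_{p}\Delta_{a+1-2i}.
\end{equation}

Suppose that $\phi(p)\notin O$, and let $(b,a)$ be the gap given by Theorem~\ref{thm:KP}. In any other gap the powers of $\phi$ have constant rank at $p$. There $\gamma$ is linear and symmetric, hence zero. So only one gap contributes at $p$. By \eqref{eq:local}, it remains to show that $\kappa_{p}(S)$ is the minimum of $\kappa_{p}(U)$ over the neighbors $U$.

\emph{Standard subspaces.} The rows that Theorem~\ref{thm:KP} leaves unchanged split off orthogonally near $p$. Indeed, take such a row of length $j$, or a dual pair of them, in the fiber at $p$. Its generators lift to local sections of $\ker\phi^{j}$, whose iterates span a nondegenerate invariant subbundle. So, after conjugating $S$ by an element of $\II^{e}$, we may assume that $V=V'\perp V''$ and $g=g'\oplus1$. Here $V'$ consists of the rows that change.

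Suppose first that $\{a,b\}$ is a split cluster $c$. Then $V'$ consists of its two rows, and $S\cap V'$ lies between two consecutive steps of the level filtration of $V'$. Since $\Delta_{b-1}(p)\ne0$, a power of $\phi$ identifies the corresponding graded piece with $B_{c}$ near $p$. Hence $\kappa_{p}(S)=\kappa_{p}(U_{0})$. This is also the value for every neighbor.

Otherwise, every split cluster has a row in $V''$. This row gives a unit vector of $B_{c}$ near $p$. So the two rows give an orthonormal frame of $B_{c}$, and $g\cdot\ell_{c}$ has order zero. Expand $\det S$ by choosing one of the two rows in each split cluster. All the coefficients are nonzero, and different terms have linearly independent factors in $\bigwedge V''$. Hence $\kappa_{p}(S)$ is the least order of a term. The factors in $\bigwedge V'$ are exactly the $\det(U\cap V')$ for the neighbors $U$, as required.
\end{proof}

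\begin{corollary}\label{coro:ineq}
If all the inequalities \eqref{eq:ineq} hold, then $\deg\Scal\le0$ for every standard $S\subset V_{\le0}$. If one of them fails, then $\deg\Scal>0$ for some standard $S$.
\end{corollary}

\begin{proof}
Note that $\deg\Lcal_{c}-\iota/2\le|\mu_{c}|$, with equality for one of the isotropic lines.

Given $S\subset V_{\le0}$, let $I$ consist of the nonzero numbers among the $\lambda_{i}$ with $i\le k'$ and the $\mu_{c}$ with $c$ split. At most $f_{r}-f_{r+1}$ of them have height $r$. So $u_{r}\le f_{r}\le(d_{r}+1)/2$, and the right side of \eqref{eq:ineq} is at most $\wt S$. The first claim follows.

Conversely, let $I$ violate \eqref{eq:ineq}. We may replace a member of $I$ by one of the same height whose absolute value is at least as large. So we may assume that $I$ contains an initial segment $\lambda_{1},\dots,\lambda_{k}$ of each gap. We may also assume that it contains $\mu_{\{a,b\}}$ only if it contains all the $\lambda$'s of the gap $(b,a)$.

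Split the clusters with $\mu_{c}\in I$, choose isotropic lines of maximal degree, and put $f_{r}=u_{r}$. Consider a gap that is not inside a split cluster, and let $q$ of its two ends lie in split clusters. Then $2k+q\le a-b$. Indeed, if $q>0$, then either $a-b$ is odd and $q=1$, or $\lambda_{(a-b)/2}=0$. The neighbors have $k\le k(U)\le k+q$. So these data define a standard subspace with $k'=k$, and its degree is positive.
\end{proof}

\section{Triviality theorem}\label{sec:trivial}

In this section $\gfr$ is $\mathfrak{so}_{N}$ or $\mathfrak{sp}_{N}$.

\begin{theorem}\label{thm:destabilize}
Suppose that the general member of a component of $\Mfr$ is topologically trivial, but that $E$ is not trivial. Then $\deg\Scal>0$ for some standard $S\subset V_{\le0}$.
\end{theorem}

Together with Propositions~\ref{prop:dictionary} and \ref{prop:compBCD} and Corollary~\ref{coro:ineq}, this proves Theorem~\ref{main:BCD}. It also completes the classical part of Theorem~\ref{main:trivial}.

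\subsection{Idea of proof and setup}

The argument for $\mathfrak{sl}_{N}$ breaks down, because only the half $A^{-}$ of the commutant deforms the Higgs bundle. In the orthogonal case, it also leaves open a configuration that resembles Mumford's exceptional case for Prym theta divisors \cite{Mu}. We use instead the fact that $T^{\ge1}$ is Lagrangian. We follow a vector of the most positive summand of $E$ in a frame in which $\phi$ is constant. We show that it sweeps out a linear space or a quadric. Either one yields a subbundle of positive degree.

Write $E=\bigoplus\Ocal(i)\otimes V[i]$ and $\ad\Ecal=\bigoplus\Ocal(i)\otimes\gfr[i]$. Let $H=V[i_{0}]$ be the top piece, so that $i_{0}\ge1$. If $\epsilon=1$ and $i_{0}=1$, then $\dim H$ is even, because $w_{2}(E)=0$.

Choose a coordinate $t$ with $o=0$, and trivialize $\Ocal(1)$ over $\CC$. The Higgs fields on $E$ that belong to our component form a smooth irreducible variety $\Lambda$, with tangent space $H^{0}(T)$. It is stable under homotheties and under translations in $t$. So the closure $\Sigma\subset O$ of the set of values $\phi(t)$ is an irreducible cone, independent of $t$. At a general value, the tangent space of $\Sigma$ is $T_{t}^{\ge0}$.

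From now on, $\phi=\phi(t)$ is a general point of $\Sigma$, and we often write $T^{\ge i}$ for $T_{t}^{\ge i}\subset\gfr$. Until Section~\ref{ssec:end}, the algebra $A$ and the levels refer to $\phi$. Put
\[
\kfr=\{\eta\in\gfr:[\eta,\phi]\in T^{\ge0}\},\qquad\lfr=\{\eta\in\gfr:[\eta,\phi]\in T^{\ge1}\}.
\]
Then $\kfr$ depends only on the point $\phi\in\Sigma$. By Lemma~\ref{lemma:general}(3), the trace-orthogonals are $\kfr^{\perp}=T^{\ge2}$ and $\lfr^{\perp}=T^{\ge1}$. Moreover $\gfr[\ge2]=T^{\ge3}\subset T^{\ge2}\subset\gfr[\ge1]$. Hence
\begin{equation}\label{eq:k}
A^{-}+\gfr[\ge0]\subset\kfr\subset\gfr[\ge-1].
\end{equation}

Call a rational map $\chi$ on $\Sigma$ \emph{conserved} if $\chi(\phi(t))$ is independent of $t$ for a general member of $\Lambda$. The map $\phi\mapsto\kfr$ is conserved, because $T^{\ge2}/T^{\ge3}\to\gfr[1]\otimes\Ocal(2)$ is a map between sums of copies of $\Ocal(2)$.

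\begin{lemma}\label{lemma:conserved}
Let $\chi$ be conserved. Then $d\chi$ vanishes on $T^{\ge1}$. For a fixed $\eta\in\kfr$, the derivative $d\chi([\eta,\phi(t)])$ is a polynomial of degree at most one in $t$.
\end{lemma}

\begin{proof}
For $\theta\in H^{0}(T)$, the derivative $d\chi(\theta(t))$ is independent of $t$. A vector of $T^{\ge1}_{t}$ extends to a section that vanishes at another general point. This gives the first claim. By \eqref{eq:k}, $\alpha(\eta)$ is a section of $T^{\ge0}(1)$. So it equals $\theta_{0}+t\theta_{1}$ with $\theta_{i}\in H^{0}(T)$, which gives the second.
\end{proof}

For $u,w\in V$, define $u\cdot w\in\gfr$ by
\[
(u\cdot w)v=\ip{v}{w}u-\epsilon\ip{v}{u}w .
\]
Then $\tr(\eta\,(u\cdot w))=2\ip{\eta u}{w}$ for all $\eta\in\gfr$.

\subsection{The most positive summand}

Put $H_{0}=\{s\in H:\ip{\phi As}{H}=0\}$. If $s\notin V_{\le0}$, then $\ip{\phi As}{s}\ne0$. So $H_{0}\subset V_{\le0}$.

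\begin{lemma}\label{lemma:H0}
We have $H_{0}=H$, except possibly when $\epsilon=1$ and $i_{0}=1$. In that case $H_{0}$ has codimension at most one in $H$. In particular $H_{0}\ne0$. If $\epsilon=-1$, then $AH$ is isotropic.
\end{lemma}

\begin{proof}
By \eqref{eq:k}, $\ip{A^{-}H}{H}=0$. If $\epsilon=-1$, then also $\ip{A^{+}s}{s}=0$ for every $s$. So $As$ is isotropic for $s\in H$, and $As=AH$ for general $s$. If $i_{0}\ge2$, the inclusion $\phi A\subset A^{-}+A^{-}A^{-}$ gives $\phi AH\subset V[\ge0]\subset H^{\perp}$.

Now let $\epsilon=1$ and $i_{0}=1$. Fix $s_{1},s_{2}\in H$. For $X\in A$, consider the $2\times2$ matrix of polynomials
\[
R(X)=\sum_{i\ge0}\bigl(\ip{s_{p}}{\phi^{i}Xs_{q}}\bigr)_{p,q}\ \zeta^{i}.
\]
It is symmetric. It is even in $\zeta$ for $X\in A^{+}$, and odd for $X\in A^{-}$. Let $\{\ ,\ \}$ be the symmetric bilinear form with $\{R,R\}=\det R$. We claim that
\begin{equation}\label{eq:star}
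\det R(1)=0,\qquad\{R(1),\,R(XX'+X'X)\}=2\{R(X),\,R(X')\}\quad\text{for all }X,X'\in A^{-}.
\end{equation}

Let $\psi=s_{1}\cdot s_{2}\in T^{\ge3}$ and $g=\exp(\tau X)$. For $l\ge0$, we have
\[
[\phi^{2l+1},\,\Ad_{g}\psi]=\Bigl[\phi,\ \sum_{i+j=2l}(-1)^{j}\,\phi^{i}gs_{1}\cdot\phi^{j}gs_{2}\Bigr].
\]
By Lemma~\ref{lemma:general}(2) applied to $T$, the left side lies in $T^{\ge0}$ modulo $\tau^{3}$. So it is $\omega$-orthogonal to $\psi$, and the sum on the right is trace-orthogonal to $\psi$, modulo $\tau^{3}$. Taken for all $l$, this says that
\[
\{R(g)(\zeta),\,R(g)(-\zeta)\}=\det R(\cosh\tau X)-\det R(\sinh\tau X)
\]
vanishes modulo $\tau^{3}$. The coefficients of $\tau^{0}$ and $\tau^{2}$ give \eqref{eq:star}, after polarization.

\emph{Step 1: $H\cap V_{\le0}$ has codimension at most one in $H$.} Otherwise we can choose $s_{1},s_{2}$ whose components of highest level are linearly independent, of levels $x\ge y>0$. The parity and symmetry of $R$, and the identities \eqref{eq:star}, are preserved by the torus that defines the levels. Passing to the limit, we may assume that $s_{1}$ and $s_{2}$ are homogeneous.

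Suppose that their components $s_{1}^{(j)},s_{2}^{(j)}\in V^{(j)}$ are both nonzero. The symmetry of $R(X\phi^{x+y})$ for all $X\in\End M_{j}$ shows that $x-y$ is even, and that $s_{2}^{(j)}$ is a multiple of $\phi^{x-y}s_{1}^{(j)}$.

Choose $j,j'$ with $s_{1}^{(j)}\ne0$ and $s_{2}^{(j')}\ne0$, and with $j\ne j'$ if possible. If $x=y$, we first subtract a multiple of $s_{1}$ from $s_{2}$, so that $s_{2}^{(j)}=0$. There is an $X\in\phi^{2x-1}\End M_{j}$ with $\ip{s_{1}}{\phi Xs_{1}}\ne0$. Its self-adjoint part contributes nothing, so we may take $X\in A^{-}$. Then $R(X)_{11}$ is the only nonzero entry of $R(X)$. Likewise, there is an $X'\in A^{-}$ supported on $V^{(j')}$ with $R(X')_{22}\ne0$. Thus $\{R(X),R(X')\}\ne0$. By \eqref{eq:star}, this forces $j=j'$ and $R(1)\ne0$.

So both vectors lie in $V^{(j)}$. After scaling, $s_{2}=\phi^{x-y}s_{1}$ and $\ip{s_{1}}{\phi^{2x}s_{1}}=1$. Here $x,y$ are integers, and $x-y\ge2$ is even. For $X=\phi^{x+y-1}\in A^{-}$, we find
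\[
R(1)=\begin{pmatrix}\zeta^{2x}&\zeta^{x+y}\\\zeta^{x+y}&\zeta^{2y}\end{pmatrix},\qquad
R(X)=\begin{pmatrix}\zeta^{x-y+1}&\zeta\\\zeta&0\end{pmatrix}.
\]
The matrix $R(X^{2})$ is $\operatorname{diag}(1,0)$ if $y=1$, and zero otherwise. So $\{R(1),R(X^{2})\}$ is $\zeta^{2}/2$ or $0$, whereas $\det R(X)=-\zeta^{2}$. This contradicts \eqref{eq:star}.

\emph{Step 2: $H\cap V_{\le0}\subset H_{0}$.} Let $s_{2}\in V_{\le0}$. We show that $\beta(X)=\ip{s_{1}}{\phi Xs_{2}}$ vanishes on $A$. It vanishes on $A^{+}$. For $X\in A^{-}$ we have $R(1)_{22}=R(X)_{22}=0$. So \eqref{eq:star} gives $R(1)_{12}=0$ and
\[
R(X)_{12}^{2}=-\tfrac12R(1)_{11}\ip{s_{2}}{X^{2}s_{2}}.
\]
The right side vanishes if $X\in\rad A$. It also vanishes if $X\in\End M_{j}$ with $j$ even, since then $s_{2}^{(j)}\in V_{<0}$. So $\beta$ vanishes on $\rad A$, and on $\End M_{j}$ for $j$ even.

Let $j$ be odd. Since $\beta$ vanishes on $\phi^{i}\End M_{j}$ for $i\ge1$, the highest levels of $s_{1}^{(j)}$ and $s_{2}^{(j)}$ add up to at most one. Hence $\beta|_{\End M_{j}}$ is given by a tensor of rank at most one in $M_{j}\otimes M_{j}$. This tensor is skew, because $\beta(A^{+})=0$. So it is zero.
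\end{proof}

Put $U=AH_{0}$. Then
\[
U\subset V_{\le0},\qquad U\cap H=H_{0},\qquad\ip{\phi U}{AH}=0 .
\]
Canonical subspaces are finite in number. So if $g\phi g^{-1}\in\Sigma$ with $g$ near $1$, then the subspaces $U$ and $AH$ at $g\phi g^{-1}$ are $gU$ and $gAH$. Differentiating the inclusions $H_{0}\subset U$ and $H\subset AH$ along $\Sigma$, we obtain
\begin{equation}\label{eq:incl}
\kfr H_{0}\subset U+H,\qquad\kfr H\subset AH .
\end{equation}
By \eqref{eq:k} and \eqref{eq:incl}, $H_{0}=\{s\in H:\ip{\kfr s}{\phi H}=0\}$. This condition involves only $\kfr$ and the component of $\phi(t)$ in $\gfr[-1]$. Both are independent of $t$. Hence $H_{0}$ is conserved.

\begin{lemma}\label{lemma:eta}
Let $\eta\in\lfr$, $\xi=[\phi,\eta]$ and $v\in\kfr H_{0}\cap U$. If $H_{0}=H$, or if $\xi v\in H$, then $\eta v\in U$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:conserved}, $\kfr$ and $H_{0}$ are constant to first order in the direction $\xi$. Differentiating \eqref{eq:incl} gives $\eta v\in U+H$ and $\eta\,\kfr H\subset AH$. This settles the case $H_{0}=H$. Otherwise, write $\eta v\equiv s'$ modulo $U$, with $s'\in H$. For $y\in\kfr H$, we have
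\[
\ip{\phi s'}{y}=\ip{\phi\eta v}{y}=\ip{\xi v}{y}-\ip{\phi v}{\eta y}=0 .
\]
Taking $y\in A^{-}H$, we get $s'\in H_{0}\subset U$.
\end{proof}

\subsection{The second fundamental form}

Choose a general $s\in H_{0}$, so that $U=As$. Put $W'=\kfr s$ and $W=W'\cap U$. Then
\[
H\subset W'=W+H\subset V[\ge i_{0}-1]\subset H^{\perp}.
\]
Consider the pairs $(g,s')$ near $(1,s)$ such that $g\phi g^{-1}\in\Sigma$ and $s'\in H_{0}(g\phi g^{-1})$. The map $(g,s')\mapsto g^{-1}s'$ takes its values in $U$. The image of its differential at $(1,s)$ lies in $W$, contains $H_{0}$, and maps onto $W'/H$. So this image is $W$. As $(\phi,s)$ is general, the map has constant rank. Its image is therefore a submanifold germ $\Gamma\subset U$, with
\begin{equation}\label{eq:gauss}
T_{g^{-1}s'}\Gamma=g^{-1}W(g\phi g^{-1},s').
\end{equation}

Let $\sff:S^{2}W\to U/W\subset V/W'$ be the second fundamental form of $\Gamma$ at $s$. Let $\eta\in\kfr$ be such that $H_{0}$ is constant to first order along $[\eta,\phi]$. Then $\eta s\in W$, and differentiating \eqref{eq:gauss} with $s$ fixed gives
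\begin{equation}\label{eq:II}
\sff(\eta s,\,v)\equiv\eta v-dW'([\eta,\phi])\,v\pmod{W'},\qquad v\in W .
\end{equation}
This applies to every $\eta\in\lfr$, and then the last term vanishes by Lemma~\ref{lemma:conserved}.

Let $\nu$ be the least integer with $\phi^{\nu}U=0$. The vectors $s,\phi s,\dots,\phi^{\nu-1}s$ are linearly independent. Let $\xi=[\phi,\eta]$, and suppose that $v$ and $\eta v$ lie in $U$. Then
\begin{equation}\label{eq:tele}
\sum_{l=0}^{\nu-1}\phi^{\nu-1-l}\,\xi\,\phi^{l}v=[\phi^{\nu},\eta]v=0 .
\end{equation}

\begin{proposition}\label{prop:dichotomy}
One of the following holds.
\begin{enumerate}
\item $W$ is isotropic and $\sff=0$.
\item We have $\epsilon=1$, $i_{0}=1$, $H_{0}=H$, and $W=W'$ is not isotropic. There is a linear form $\gamma$ on $W^{\perp}$ such that, for $w\in W^{\perp}$ and $v,v'\in W$,
\[
\phi^{\nu-1}w=\gamma(w)\,\phi^{\nu-1}s,\qquad\ip{\sff(v',v)}{w}=-\gamma(w)\ip{v'}{v}.
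\]
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that $\phi W\subset W$. Let $w\in W^{\perp}$. Since $\lfr s\subset W$, the element $\xi=s\cdot w$ lies in $\lfr^{\perp}=[\phi,\lfr]$. For $v\in W$ and $l\ge0$, we have $\xi\phi^{l}v=\ip{\phi^{l}v}{w}s$. In particular $\xi v=0$. So Lemma~\ref{lemma:eta} and \eqref{eq:tele} give $\ip{\phi^{l}v}{w}=0$ for all $l$.

Next, fix $v\in W$ and $w\in W'^{\perp}$. Choose $w_{1}\in V$ such that $\ip{v'}{w_{1}}=\ip{\sff(v',v)}{w}$ for all $v'\in W$. By \eqref{eq:II}, the element $\xi=v\cdot w-s\cdot w_{1}$ lies in $\lfr^{\perp}$. So $\xi=[\phi,\eta]$ for some $\eta\in\lfr$, and
\[
\xi v'=-\epsilon\ip{v'}{v}w-\ip{v'}{w_{1}}s\qquad\text{for }v'\in W .
\]
Note that $\eta W\subset U$ implies $\xi W\subset U$, because $\phi W\subset W$.

Suppose that $W$ is isotropic. Then $\xi W\subset H$, so $\eta W\subset U$ by Lemma~\ref{lemma:eta}. Now \eqref{eq:tele} gives $\ip{v'}{w_{1}}=0$. Hence $\sff=0$.

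Suppose that $W$ is not isotropic. Then $i_{0}=1$, and $\epsilon=1$ by Lemma~\ref{lemma:H0}. If $H_{0}\ne H$, take $w\in H\setminus H_{0}$. Then $\xi W\subset H$, so $\eta W\subset U$ and $\xi W\subset U$. Choosing $\ip{v'}{v}\ne0$, we get $w\in U$, a contradiction.

So $H_{0}=H$, and $\eta W\subset U$ for all $v$ and $w$. As before, $\xi W\subset U$ gives $W^{\perp}\subset U$. Since $\ip{\phi U}{U}=0$, the identity \eqref{eq:tele} reads
\[
\ip{v'}{v}\,\phi^{\nu-1}w+\sum_{l=0}^{\nu-1}\ip{\phi^{l}v'}{w_{1}}\,\phi^{\nu-1-l}s=0 .
\]
Applying $\phi$ shows that the terms with $l\ge1$ vanish. What remains is the assertion (2).
\end{proof}

Put $S=W$ in the case (1), and $S=\ker\gamma=W^{\perp}\cap\ker\phi^{\nu-1}$ in the case (2). In both cases $S\subset U\subset V_{\le0}$.

\begin{lemma}\label{lemma:flat}
The subspace $S=S(\phi)$ does not depend on $s$. If $g\phi g^{-1}\in\Sigma$ with $g$ near $1$, then $S(g\phi g^{-1})=gS(\phi)$. For a general member of $\Lambda$, the subbundle of $E$ with general fibers $S(\phi(t))$ has positive degree.
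\end{lemma}

\begin{proof}
By \eqref{eq:gauss}, the first two claims say that $S$ is constant along $\Gamma$. In the case (1) this follows from $\sff=0$. In the case (2), take a section of $S$ along $\Gamma$. Its derivatives lie in $\ker\phi^{\nu-1}$. They also lie in $W^{\perp}$, because $S$ is orthogonal to the values of $\sff$. So they lie in $S$.

As $\kfr$ and $H_{0}$ are conserved, we may keep $s$ and $W'$ fixed as $t$ varies. Then $W'$ defines the subbundle $\Ocal(i_{0})\otimes H\oplus\Ocal(i_{0}-1)\otimes W'/H$, of degree at least $\dim H$. This settles the case (1) when $H_{0}=H$.

In the remaining cases, $i_{0}=1$ and $\dim H\ge2$. We exhibit our subbundle as the kernel of a map to $\Ocal(1)$ from a subbundle of degree $\dim H$. Its degree is then at least $\dim H-1>0$.

In the case (1) with $H_{0}\ne H$, fix $y\in\kfr H$ with $\ip{\phi H}{y}\ne0$. This is a global section of $E$. Then $S$ is the kernel of the map $v\mapsto\ip{\phi v}{y}$ on $W'$, which takes its values in $\Ocal(1)$.

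In the case (2), $W^{\perp}$ defines the subbundle $\Ocal(1)\otimes H\oplus\Ocal\otimes W^{\perp}/H$. Fix $\eta\in\kfr$ and $v\in W$ with $\ip{\eta s}{v}=1$. By \eqref{eq:II},
\[
\gamma(w)=\ip{dW([\eta,\phi(t)])\,v}{w}-\ip{\eta v}{w}.
\]
By Lemma~\ref{lemma:conserved}, this has degree at most one in $t$. For $w\in H$ the first term vanishes, since $W\subset H^{\perp}$ all along $\Sigma$. So $\gamma$ is a map to $\Ocal(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:destabilize}}\label{ssec:end}

For a general framed member, transport $S(\phi(o))$ to $V$ by the framing. By Lemma~\ref{lemma:flat}, the result is locally constant. So it is a single subspace $S\subset V_{\le0}$, and the subbundle of that lemma is the one associated to $S$.

The construction is unaffected by scaling $\phi$, so $S$ is graded. The construction also commutes with isometries of Higgs bundles. So $S$ is stable under the stabilizer $\II'\subset\II^{e}$ of our component. By Proposition~\ref{prop:compBCD}, $\II'$ contains $\II^{e}_{1}$ and the reflections of the clusters of rank one. It remains to show that $S$ is standard.

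Let $A$ be the commutant of $e$ again, and put $U=AS$. We claim that $(\rad A)U\subset S$. Since $eA\subset A^{-}+eA^{-}$, we have $eU\subset S$. Let $X\in A$ map $V^{(j)}$ to $V^{(j')}$, with $j\ne j'$, and let $X^{*}$ be its adjoint. Every composite $V^{(j)}\to V^{(j')}\to V^{(j)}$ in $A$ is divisible by $e$. So at least one of $XU$ and $X^{*}U$ lies in $eU$. As $X-X^{*}$ preserves $S$, it follows that $XS\subset S$. These $X$ and $eA$ span $\rad A$, which proves the claim.

Now $U/(\rad A)U$ is the direct sum of certain $M_{j}$. The image of $S$ is a graded $\II'$-submodule that projects nontrivially to each of them. If $j$ is not in a cluster of rank two, then $M_{j}$ is irreducible under $\II'$ and occurs in no other $M_{j'}$. Different clusters of rank two have no common constituent. So the image of $S$ is a sum of whole $M_{j}$'s and of lines in the planes $M_{c}$ of some clusters of rank two. If $c$ has one element, the line is stable under $\mathrm{SO}_{2}$, hence isotropic. If $c$ has two elements, the line is not a coordinate axis, and its two boxes have the same level. Thus $S$ is standard. \qed

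\section{Exceptional cases}\label{sec:exceptional}

\subsection{The regular orbit of \texorpdfstring{$G_{2}$}{G2}}

The following proposition completes the proof of Theorem~\ref{main:trivial}.

\begin{proposition}
Let $O$ be the regular nilpotent orbit of $G_{2}$, and let $E$ be the bundle associated to the representation of dimension seven. The Higgs bundles with all values in $O$ form a nonempty open substack of $\Mscr$. They are topologically trivial, and their proper nonzero invariant subbundles have negative degree. None of them has $E$ trivial. In particular, $Z$ contains no line.
\end{proposition}

\begin{proof}
The cocharacter $h/2$ gives an example, with $\phi=e$. Topological triviality is automatic, as $G_{2}$ is simply connected. The invariant subbundles are the $\ker\phi^{i}$, and their successive quotients are $\Ocal(-3),\dots,\Ocal(3)$.

The exponents of $G_{2}$ are $1$ and $5$, so $G^{e}=\exp(\CC e\oplus\CC e^{5})$. Hence every such Higgs bundle arises from the first example by regluing with a class in $H^{1}(\Ocal(-1))\,e\oplus H^{1}(\Ocal(-5))\,e^{5}$. The first summand is zero. The operator $e^{5}$ links only the levels $3,2$ to the levels $-2,-3$. So the line bundle $\Ocal(1)$ at level one remains a direct summand of $E$.
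\end{proof}

\subsection{The Mukai flop of type \texorpdfstring{$E_{6,\,II}$}{E6II}}

\begin{proof}[Proof of Theorem~\ref{main:E6}]
Take $G$ simply connected. The orbit closure has two small resolutions $T^{\vee}_{G/P_{1}}$ and $T^{\vee}_{G/P_{2}}$, exchanged by the diagram involution. For a line contained in $Z$, the degrees of its maps to $G/P_{1}$ and $G/P_{2}$ add up to $4$; see \cite[\S4.3]{Kw}.

Take $Y=T^{\vee}_{G/P_{1}}$. By (GP), a general member of $\Mfr$ has all its values in $O$. Such members are framed torsors under the stabilizer of $e$ in $G\times\CC^{\times}$, and their components are classified by the topological type. These types form a torsor under $\pi_{1}(G^{e})=\pi_{2}(O)=\pi_{2}(G/P_{1})=\ZZ$. So a Legendrian component is determined by its degree in $G/P_{1}$, which lies in $\{0,\dots,4\}$.

The degree $0$ is realized by lines in a cotangent space. The degree $1$ is realized by \cite[Theorem~1.5]{Kw}, which lifts any family of lines on $G/P_{1}$ of anticanonical degree at least four; here that degree is nine. By symmetry, the degrees $4$ and $3$ occur.

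For the degree $2$, consider $\mathfrak{sl}_{3}^{\oplus3}\subset\mathfrak{e}_{6}$. The involution fixes the first factor and exchanges the other two. Take the pencil $(\phi_{1},\phi_{2},\phi_{2})$, where
\[
\phi_{1}=\begin{pmatrix}0&t_{0}&0\\t_{1}&0&t_{0}\\0&-t_{1}&0\end{pmatrix},\qquad
\phi_{2}=\begin{pmatrix}0&t_{0}&t_{1}\\0&0&0\\0&0&0\end{pmatrix}.
\]
All its nonzero values are of type $A_{2}+2A_{1}$. It is fixed by the involution, so its two degrees are equal, and both are $2$.
\end{proof}

\end{document}
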